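\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\oB}{\overline{\bf B}}
\newcommand{\ob}{\overline{\bf b}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{\bf On the least magnetic field from random Higgs gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Higgs field gradients may have magnetized the universe at the electroweak
transition. Estimates of this field have relied on particular models of the
Higgs statistics. I show that causality and the symmetry $\phi\to-\phi$ are
enough to bound it from below. The root--mean--square field along a line of
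$N$ causal lengths is at least an explicit constant times $1/\sqrt N$ for large
$N$, and the Hosking integral has an explicit positive lower bound. Bounds of
both kinds survive any causal motion of a perfectly conducting plasma. For a
Gaussian Higgs field in the continuum I also obtain the exact magnetic spectrum
and helicity correlations.
\end{abstract}

\section{Introduction}

Galaxies carry magnetic fields of about a microgauss, and the spectra of blazars
suggest that even the voids between them are magnetized \cite{neronov}. Such
fields could be a relic of the electroweak epoch. Vachaspati \cite{vachaspati}
observed that the Higgs field must choose its orientation independently in
distant regions, and that the resulting gradients contribute to the
electromagnetic field strength.

How large is this contribution on large scales? Enqvist and Olesen
\cite{eo,enqvist} treated the gradients at different lattice sites as
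independent Gaussian variables. They found that the root--mean--square
({\em rms}) field along a curve of $N$ steps falls like $1/\sqrt N$. The
coefficient was a free parameter, and the random vectors were not required to
be the gradients of any Higgs field. Hindmarsh and Everett \cite{he} then showed
that this exponent is shared by a wide class of spectra, so that the information
about the mechanism lies in the coefficient. They also stressed that a dynamo is
seeded by the volume average, which is much smaller. Indeed, causality makes the
energy spectrum vanish at least like $k^4$ at small $k$ \cite{dc}.

A second quantity has since become important. The decay of a field without net
helicity is thought to be governed by the Hosking integral $I_H$, the variance
of the helicity per unit volume \cite{hs1,hs2,zhou}. Vachaspati and Brandenburg
\cite{vb} simulated independent Higgs orientations on a lattice and found a
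$k^4$ spectrum, together with numerical evidence for $I_H\ne0$. Seller and Sigl
\cite{ss} have recently derived the spectrum of that lattice model analytically.
For continuous Higgs fields they fitted empirical formulae to simulations. All
these results refer to a chosen distribution and a chosen interpolation between
domains.

Here I remove both choices. In Section 3 I derive lower bounds on the line
average, Eq.~\rf{main}, and on $I_H$, Eq.~\rf{IHlow}, which hold for any causal
and symmetric dynamics. In Section 4 I solve the continuum problem for a
Gaussian Higgs field with an arbitrary smooth, short--ranged correlation
function. In Section 5 the bounds are extended to a moving plasma. As far as I
know, neither the bounds nor the continuum correlators have been given before.

\section{EW magnetic fields and helicity}

Let $n=\phi/|\phi|$ be the orientation of the Higgs doublet, a point of
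$S^3\subset{\mathbb C}^2={\mathbb R}^4$. As in \cite{eo,enqvist,vb,ss}, I
consider the part of the magnetic field that is due to the Higgs gradients,
\beq
\bA=-i\kappa\,n^\dagger\nabla n~,\qquad
\bB=\nabla\times\bA=-i\kappa\,\nabla n^\dagger\times\nabla n~.  \label{B}
\eeq
In the normalization of \cite{vb}, $\kappa=2\sin\theta_W/g\simeq1.48$. The mean
field along a straight segment with direction $u$ is
\beq
\oB(x,u)=\frac1L\int_0^L d\tau\,\bB(x+\tau u)~.   \label{line}
\eeq
Angular brackets denote the ensemble average. In $\la\oB^2\ra$ an average over
$u$ is also understood.

At $n=(1,0,0,0)$ one has $\bA=\kappa\nabla n_2$ and
$\bB=2\kappa\nabla n_3\times\nabla n_4$. By $SU(2)$ invariance the helicity
density is therefore
\beq
h=\bA\cdot\bB=2\kappa^2\det(n,\pa_1n,\pa_2n,\pa_3n)   \label{h}
\eeq
everywhere. Since $S^3$ has volume $2\pi^2$, this is $4\pi^2\kappa^2$ times the
winding number density of $n$, as is well known \cite{jp}. Let us write
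\beq
H_V=\int_Vd^3x\,h~,\qquad
I_H=\lim_{V\to\infty}\frac{{\rm Var}\,H_V}{|V|}~,  \label{IH}
\eeq
where the limit runs over large cubes. Lower bounds on $I_H$ will refer to the
lower limit, so its existence need not be assumed. I work in the gauge \rf{B};
for the gauge invariance of $I_H$ see \cite{hs1}.

We shall need an inequality between line averages and helicity. Let $\ba$ be a
smooth field which vanishes outside a set of diameter $d<L$, and let
$\bb=\nabla\times\ba$. On any line, the starting points for which the segment
covers the whole intersection with this set fill an interval of length at least
$L-d$. Keeping only those points and using Parseval's theorem in the plane
normal to $u$, one gets
\beq
\int d^3x\,|\ob(x,u)|^2\ \ge\ \frac{L-d}{L^2}\int\frac{d^3k}{(2\pi)^3}\,
2\pi\delta(k\cdot u)\,|\bb_k|^2~.
\eeq
The average of $2\pi\delta(k\cdot u)$ over $u$ is $\pi/|k|$. Only the transverse
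part of $\ba_k$ contributes to the helicity, so that
$|\ba_k^*\cdot\bb_k|\le|\bb_k|^2/|k|$, which is the usual realizability
condition \cite{moffatt}. Hence
\beq
\int\frac{d^2u}{4\pi}\int d^3x\,|\ob(x,u)|^2\ \ge\
\pi\,\frac{L-d}{L^2}\left|\int d^3x\ \ba\cdot\bb\right|~.   \label{xray}
\eeq
This remains true if we only know that $\ba\in L^3$ and $\bb\in L^{3/2}$. To see
this, smooth both fields with a narrow positive kernel of unit integral. The
left side does not increase, while the helicity converges by H\"older's
inequality as the kernel shrinks.

\section{Causal Higgs gradients}

Consider the Higgs field at a fixed time just after the transition. It is the
outcome of some random data $\omega$, such as initial values, thermal noise, or
the sites and orientations of nucleated bubbles. I assume the following.
\begin{itemize}
\item[(i)] The data are statistically homogeneous, and the data in disjoint
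regions of space are independent.
\item[(ii)] The value $n(x)$ is determined, by the same rule for every $x$, by
the data at distances less than $R/2$ from $x$.
\item[(iii)] The data admit a sign reversal, which can be applied in any region
without changing their distribution. If it is applied throughout the ball of
radius $R/2$ around $x$, then $n(x)$ becomes $-n(x)$.
\item[(iv)] With probability one $n$ is locally Lipschitz (for example,
continuously differentiable), and $\la|\nabla n|^3\ra<\infty$.
\end{itemize}
Assumptions (i) and (ii) express causality. One may take $R/2$ to be the particle
horizon, or a shorter length if the dynamics has a shorter range. Assumption
(iii) says that neither the data nor the dynamics distinguish $\phi$ from
$-\phi$. Assumption (iv) is a mild regularity condition, since four real
components generically have no common zero in three dimensions. The rule in (ii)
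may be arbitrarily nonlinear. In particular, I do not use the geodesic rule of
the Kibble mechanism \cite{kibble}.

Let $e_1,\dots,e_4$ be the unit vectors $(\pm1,\pm1,\pm1)/\sqrt3$ with an even
number of minus signs, and put
\beq
\lambda_i(x)=\frac14+\frac{e_i\cdot x}{2R}~,\qquad \sum_{i=1}^4\lambda_i=1~.
\eeq
The conditions $\lambda_i\ge0$ define a tetrahedron $\cT$ with vertices
$\frac32Re_i$. Every ball of radius $R/2$ centred in $\cT$ lies inside the cube
$K$ centred at the origin with side
\beq
\ell=(1+\sqrt3)R~.
\eeq
Divide $K$ into four cells, $D_i$ being the part where $\lambda_i$ is the largest
of the four. On $D_i$ we have $\lambda_i\ge1/4$. Over a distance less than $R/2$,
however, $\lambda_i$ changes by less than $1/4$. Thus, for any point of space,
\beq
\lambda_i(x)\le0\quad\Longrightarrow\quad
n(x)\ \mbox{does not depend on the data in}\ D_i~.   \label{blind}
\eeq

Now fix $\omega$. For signs $s=(s_1,\dots,s_4)$ let $\omega^s$ be obtained by
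reversing the data in the cells with $s_i=-1$. (A similar use of signs for
random points on a sphere goes back to Wendel \cite{wendel}.) The sixteen
configurations $n(x;\omega^s)$ on $\cT$ can be glued into a single map. For a
unit vector $y\in{\mathbb R}^4$ define
\beq
G(y)=n(x;\omega^s)~,\qquad
\lambda_i(x)=\frac{|y_i|}{\sum_j|y_j|}~,\qquad s_i={\rm sign}\,y_i~.
\eeq
The sign $s_i$ is ambiguous when $y_i=0$, but by \rf{blind} it then has no
effect. Hence $G$ is a Lipschitz map from $S^3$ to $S^3$. Replacing $y$ by $-y$
leaves $x$ unchanged and reverses the data in all of $K$. By (iii),
$G(-y)=-G(y)$.

Borsuk's theorem \cite{borsuk} states that a continuous map of a sphere to itself
with this property has odd degree. On the other hand, the degree is the integral
of the winding number density. Each of the sixteen orthants of $S^3$ is mapped
onto $\cT$ by $y\mapsto x$, with relative orientation $p=s_1s_2s_3s_4$. It follows
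from \rf{h} that
\beq
c\equiv\frac1{16}\sum_sp\,H_\cT(\omega^s)=\pm\frac{\pi^2\kappa^2}{4}\deg G~,
\qquad\mbox{so that}\qquad |c|\ge\frac{\pi^2\kappa^2}4~.   \label{c}
\eeq
This holds for almost every $\omega$. Near any point outside $\cT$ some
$\lambda_i$ is negative, so $h$ is independent of $s_i$ there and cancels in the
alternating sum. We may therefore replace $H_\cT$ in \rf{c} by $H_V$, for any
bounded region $V$ containing $\cT$.

Next tile space by copies of $K$. Select $M$ of them, give each of their $4M$
cells an independent random sign, and let $V$ contain their tetrahedra. Denote by
$E_s$ the average over the signs at fixed $\omega$, and by $p_j$ the product of
the signs in the $j$th cube. Averaging $p_jH_V$ over the four signs of that cube
gives a number $c_j$ which obeys \rf{c} and does not depend on the other signs.
Thus $E_s[p_jH_V]=c_j$, while $H_V$ is orthogonal to every product of two or more
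distinct $p_j$. In other words,
\beq
E_s[H_V\,|\,p_1,\dots,p_M]=c_0+\sum_{j=1}^Mc_jp_j~,\qquad
|c_j|\ge\frac{\pi^2\kappa^2}4\quad(j\ge1)~.   \label{walsh}
\eeq
The variance of $H_V$ over the signs is then at least $\sum_{j\ge1}c_j^2$. By
(iii) the random signs do not alter the ensemble, so that
${\rm Var}\,H_V\ge M\pi^4\kappa^4/16$. For a large cube $V$ we can have
$M/|V|\to\ell^{-3}$. Consequently {\em the Hosking integral cannot vanish}:
\beq
I_H\ \ge\ \frac{\pi^4\kappa^4}{16\,\ell^3}\ >\ 0.29\,\frac{\kappa^4}{R^3}~.
\label{IHlow}
\eeq

To bound the line average we need a localized field to which \rf{xray} applies.
Let $Q$ be a cube of any side $\Lambda$, and let $\la\dots\ra_Q$ denote the
average over the data outside $Q$, those inside being held fixed. Define
\beq
\ba=\la\bA\ra_Q-\la\bA\ra~,\qquad \bb=\nabla\times\ba=\la\bB\ra_Q~.
\eeq
Here $\la\bA\ra$ is constant by homogeneity, which also gives $\la\bB\ra=0$. By
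(i) and (ii), $\ba$ vanishes at distances greater than $R/2$ from $Q$, that is,
outside a set of diameter $d=\sqrt3\Lambda+R$. By (iv), $\ba\in L^3$ and
$\bb\in L^{3/2}$ with probability one. Since $\int d^3x\,\bb=0$, the helicity of
this field is
\beq
\cH=\int d^3x\ \ba\cdot\bb=\int d^3x\ \la\bA\ra_Q\cdot\la\bB\ra_Q~.  \label{cH}
\eeq

Tile space by copies $Q_j$ of $Q$. The variables $\ob_j=\la\oB\ra_{Q_j}$ are
orthogonal projections of $\oB$, as in Hoeffding's decomposition
\cite{hoeffding}. They are independent and have zero mean, so Bessel's inequality
gives
\beq
\la|\oB(x,u)|^2\ra\ \ge\ \sum_j\la|\ob_j(x,u)|^2\ra~.
\eeq
The left side does not depend on $x$. When $x$ is averaged over one cube, the
right side becomes $\Lambda^{-3}\int d^3x\,\la|\ob(x,u)|^2\ra$. Averaging also
over $u$ and using \rf{xray}, we find for $L>d$
\beq
\la\oB^2\ra\ \ge\ \frac{\pi\la|\cH|\ra}{\Lambda^3}\,\frac{L-d}{L^2}~.
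\label{proj}
\eeq
Note that assumption (iii) was not used in deriving \rf{proj}.

Now take $Q=K$. Inside $\cT$ the fields depend only on the data in $K$, so the
last integrand in \rf{cH} equals $h$ there. At any point outside $\cT$ it is
independent of one of the four signs, by \rf{blind}. Therefore
$\frac1{16}\sum_sp\,\cH(\omega^s)=c$. Since each $\omega^s$ is distributed like
$\omega$, this implies $\la|\cH|\ra\ge\pi^2\kappa^2/4$. We also have
$d=(4+\sqrt3)R<6R$ and $\pi^3/[4(1+\sqrt3)^3]>0.38$. Thus {\em every ensemble
obeying} (i)--(iv) {\em satisfies}
\beq
\la\oB^2\ra\ \ge\ 0.38\ \frac{\kappa^2}{R^4}\ \frac{N-6}{N^2}~,
\qquad N=\frac LR>6~.   \label{main}
\eeq

In the opposite direction, the fields at points more than $R$ apart are
independent, so that $\la\oB^2\ra\le2\la\bB^2\ra/N$. Whenever the mean magnetic
energy density is finite, the {\em rms} field is thus precisely of order
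$1/\sqrt N$. The law of \cite{eo,enqvist} needs no assumption about the
distribution of the gradients, and no choice of dynamics can push its
coefficient below $0.61\,\kappa/R^2$.

The symmetry (iii) is essential. A constant $n$ obeys the other three assumptions
and has no field. Nor does a non--zero field by itself imply $I_H>0$. If $n$ has
bounded gradients and stays in one hemisphere, then \rf{h} is the divergence of a
bounded local current. In that case ${\rm Var}\,H_V$ grows at most like the
surface of $V$, and $I_H=0$.

\section{Gaussian Higgs fields}

To obtain actual values one has to specify the ensemble. Let us take
$n=\psi/|\psi|$, where the four real components of $\psi$ are independent,
homogeneous and isotropic Gaussian fields of zero mean. Their common correlation
function $C(r)=1-r^2/2\xi^2+\dots$ is assumed to be smooth and to decay rapidly
together with its derivatives. This ensemble, and the integral representation
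used below, are familiar from phase ordering \cite{bp}. The magnetic field is not
Gaussian, so the evaluation of $I_H$ for Gaussian $\bB$ in \cite{zhou} does not
apply.

Consider the points $(0,0,r)$ and $0$, and call the values of the Gaussian field
there $\psi$ and $\chi$. The derivatives $\pa_1$ and $\pa_2$ at these points are
independent of $\psi$, $\chi$, $\pa_3\psi$ and $\pa_3\chi$. Between the two points
their only correlations are
\beq
\la\pa_i\psi_a\,\pa_j\chi_b\ra=\mu\,\delta_{ij}\delta_{ab}~,\qquad
\mu=-C'/r~,\qquad i,j=1,2~.   \label{mu}
\eeq
All the averages we need contain the factor
\beq
\frac1{|\psi|^4|\chi|^4}=\frac1{16}\int_0^\infty\!\!\int_0^\infty
d\sigma\,d\tau\ \sigma\tau\,e^{-(\sigma|\psi|^2+\tau|\chi|^2)/2}~.  \label{rep}
\eeq
Multiplication by the exponential turns the distribution of $(\psi,\chi)$ into
another Gaussian, of total weight $\Delta^{-2}$, where
$\Delta=(1+\sigma)(1+\tau)-C^2\sigma\tau$. Its $2\times2$ covariance matrix has
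$\Sigma_{12}=C/\Delta$ and $\det\Sigma=(1-C^2)/\Delta$. In the new distribution,
normalized to one, Wick's theorem gives the mean values
\begin{align}
\psi\cdot\chi&\ \to\ 4C/\Delta~,\nonumber\\
|\psi|^2|\chi|^2-(\psi\cdot\chi)^2&\ \to\ 12(1-C^2)/\Delta~,\label{wick}\\
|\psi^\dagger\chi|^2&\ \to\ 8(1-C^2)/\Delta+24C^2/\Delta^2~,\nonumber
\end{align}
where the dot is the real scalar product. We are left with the integrals
$J_q=\int\!\!\int d\sigma\,d\tau\,\sigma\tau\Delta^{-q}$. Taking
$\sigma/(1+\sigma)$ and $\tau/(1+\tau)$ as new variables and expanding in $C^2$,
one finds
\beq
J_3=\frac12\sum_{m=0}^\infty\frac{m+1}{m+2}\,C^{2m}~,\qquad
J_4=\frac16\sum_{m=0}^\infty\frac{m+1}{(m+2)(m+3)}\,C^{2m}~.   \label{J}
\eeq

Let us begin with the magnetic field. Eq.~\rf{B} can be written as
\beq
B_3=\frac{2\kappa}{|\psi|^2}\,{\rm Im}\,(\pa_1\psi^\dagger P_\psi\,\pa_2\psi)~,
\qquad P_\psi=1-\frac{\psi\psi^\dagger}{|\psi|^2}~.
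\eeq
By \rf{mu}, the product of the imaginary parts at the two points averages to
$2\mu^2\,{\rm Tr}\,P_\psi P_\chi=2\mu^2|\psi^\dagger\chi|^2/|\psi|^2|\chi|^2$. The
longitudinal correlation function is thus
\beq
M_L=8\kappa^2\mu^2\left\la\frac{|\psi^\dagger\chi|^2}{|\psi|^4|\chi|^4}\right\ra
=4\kappa^2\mu^2\left[(1-C^2)J_3+3C^2J_4\right]
=2\kappa^2\mu^2\sum_{m=0}^\infty\frac{C^{2m}}{m+2}~.
\eeq
The transverse function is $M_N=(r^2M_L)'/2r$ because $\nabla\cdot\bB=0$, and the
helical part vanishes by reflection symmetry. The complete two--point function
is therefore
\beq
M_L=\frac{2\kappa^2F}{r^2}~,\qquad M_N=\frac{\kappa^2F'}{r}~,\qquad
F(r)=-\frac{C^2+\ln(1-C^2)}{C^4}\ C'^2~.   \label{corr}
\eeq

Now consider the helicity density
$h=2\kappa^2|\psi|^{-4}\det(\psi,\pa_1\psi,\pa_2\psi,\pa_3\psi)$, whose mean is
zero. Averaging the product of the two determinants over the transverse
derivatives gives
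\beq
2\mu^2\left[(\psi\cdot\chi)(\pa_3\psi\cdot\pa_3\chi)
-(\psi\cdot\pa_3\chi)(\pa_3\psi\cdot\chi)\right]~.   \label{dets}
\eeq
With $\beta=C'/(1-C^2)$ we may write
\beq
\pa_3\psi=\beta(\chi-C\psi)+\eta~,\qquad
\pa_3\chi=-\beta(\psi-C\chi)+\tilde\eta~,
\eeq
where $\eta$ and $\tilde\eta$ are independent of $\psi$ and $\chi$, and
$\la\eta_a\tilde\eta_b\ra=\gamma\delta_{ab}$ with $\gamma=-C''-\beta CC'$. The
average over $\eta$ and $\tilde\eta$ turns the bracket in \rf{dets} into
\beq
\beta^2\left[|\psi|^2|\chi|^2-(\psi\cdot\chi)^2\right]+3\gamma\,\psi\cdot\chi~,
\eeq
which by \rf{wick} has the mean value $12(C'^2-CC'')/\Delta$. Using \rf{rep} we
arrive at
\beq
\la h(0)h(r)\ra=6\kappa^4\,J_3\,\frac{C'^2}{r^2}\,(C'^2-CC'')~.   \label{hh}
\eeq

Before integrating these functions we should check that nothing is hidden at
$r=0$. The two field values are proportional to $U\pm\epsilon W$, where $U$ and
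$W$ are independent standard Gaussian vectors and
$\epsilon^2=(1-C)/(1+C)\simeq r^2/4\xi^2$. At fixed $U$ and $W$ the moments of the
gradients of the Gaussian field are bounded by polynomials in $|U|$ and $|W|$,
uniformly in $r$. For $2<q<4$, scaling gives
\beq
\int d^4U\,|U+\epsilon W|^{-q}|U-\epsilon W|^{-q}\propto|\epsilon W|^{4-2q}~,
\eeq
which is integrable at $W=0$. Hence
$\la|\nabla n(0)|^q|\nabla n(r)|^q\ra={\cal O}(r^{4-2q})$. With $q=3$ this shows
that $\la|h(0)h(r)|\ra$ is locally integrable in space. With $q=9/4$ it shows that
$\la|\bB(0)||\bB(r)|\ra$ is locally integrable even along a line. Averages and
spatial integrals may thus be interchanged.

It follows that $I_H$ is the integral of \rf{hh} over space. Integrate the term
containing $C''$ by parts; the boundary term $CJ_3C'^3$ vanishes at both ends.
Since \rf{J} gives $3J_3+d(CJ_3)/dC=(1-C^2)^{-2}$, the result is
\beq
I_H=8\pi\kappa^4\int_0^\infty dr\,\frac{C'^4}{(1-C^2)^2}~.   \label{IHexact}
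\eeq
There is an independent check when $\psi$ is the restriction of a Gaussian field
in four dimensions. Its signed zeros have the correlation function
$g(r)=6(2\pi)^{-4}r^{-3}\,d[C'^4/(1-C^2)^2]/dr$ \cite{halperin}. The charge inside
a large region equals the winding number on its boundary, and its variance per
unit boundary volume is $-\frac{4\pi}3\int dr\,r^4g(r)$. Multiplication by
$(4\pi^2\kappa^2)^2$ reproduces \rf{IHexact}.

The spectrum follows from
$\la\bB(0)\cdot\bB(r)\ra=M_L+2M_N=2\kappa^2(rF)'/r^2$. With the normalization
$\int dk\,E_M=\frac12\la\bB^2\ra$, one integration by parts gives
\beq
E_M(k)=\frac{2\kappa^2k^3}{\pi}\int_0^\infty dr\ rF(r)\,j_1(kr)   \label{EM}
\eeq
for all $k$. In terms of the moments $F_q=\int_0^\infty dr\,r^qF$, which are
positive, $E_M\simeq2\kappa^2F_2k^4/3\pi$ at small $k$.

The same moments fix the various averages. For the line average we integrate
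$M_L+2M_N$ with the weight $2(L-r)/L^2$. For the flux $\Phi_L$ through a disc of
radius $L$ we integrate $M_N$ against the overlap area of two such discs, whose
derivative with respect to their separation is $-\sqrt{4L^2-r^2}$. For the volume
average $\bB_L$ with a Gaussian window we integrate $2E_Me^{-k^2L^2}$. As
$L\to\infty$,
\beq
\la\oB^2\ra\simeq\frac{8\kappa^2F_{-2}}{L}~,\qquad
\la\Phi_L^2\ra\simeq4\pi\kappa^2F_0\,L~,\qquad
\la\bB_L^2\ra\simeq\frac{\kappa^2F_2}{2\sqrt\pi\,L^5}~.   \label{avs}
\eeq
The flux variance grows with the perimeter and not with the area, as Stokes'
theorem suggests. The fluxes through different cells of a surface are thus
anticorrelated on the whole, a point which was left open in \cite{enqvist}.

As an example take $C=e^{-r^2/2\xi^2}$. Then
$F=r^2\xi^{-4}\sum_{j\ge1}e^{-jr^2/\xi^2}/(j+1)$, and integrating term by term we
get
\begin{align}
E_M(k)&=\frac{\kappa^2\xi k^4}{4\sqrt\pi}\sum_{j=1}^\infty
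\frac{e^{-k^2\xi^2/4j}}{j^{5/2}(j+1)}~,\label{ex1}\\
\lim_{L\to\infty}L\la\oB^2\ra&=\frac{4\sqrt\pi\,\kappa^2}{\xi^3}
\sum_{j=1}^\infty\frac1{\sqrt j\,(j+1)}\simeq13.2\,\frac{\kappa^2}{\xi^3}~,
\label{ex2}\\
I_H&=3\pi^{3/2}\left[\zeta(3/2)-\zeta(5/2)\right]\frac{\kappa^4}{\xi^3}
\simeq21.2\,\frac{\kappa^4}{\xi^3}~.\label{ex3}
\end{align}
At large $k$ the spectrum \rf{ex1} tends to $6\kappa^2/\xi^4k$. This tail comes
from the rare places where $\psi$ nearly vanishes. It makes $\la\bB^2\ra$
logarithmically divergent, but leaves $I_H$ and all the averages \rf{avs} finite.

\section{Consequences for the relic field}

In \cite{enqvist} the field was carried to the present by the expansion alone,
and its effect on the plasma velocity was neglected. For the lower bounds this
approximation is not needed.

In comoving variables, a perfectly conducting plasma obeys
$\pa_t\bB=\nabla\times({\bf v}\times\bB)$. Let $Y(x)$ be the initial position of
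the fluid element which is at $x$ at time $t$. I take $Y$ to be an
orientation--preserving diffeomorphism. Since the flux is frozen in, the field
$\bB_t$ at time $t$ is again given by \rf{B}, with $n$ replaced by
\beq
n_t(x)=n(Y(x))~.
\eeq
The flow may be turbulent, compressible and driven by the field itself. I assume
that it is causal, so that $Y(x)-x$ and $n_t(x)$ satisfy (ii) with a larger length
$R_t$, and that $n_t$ satisfies (iv). No symmetry is required of the flow.

Fix $\omega$ and apply random signs in $M$ of the small cubes of Section 3. This
changes $Y$ and $n_t$ only within a distance $R_t/2$ of these cubes. Let $V$
contain that neighbourhood. The maps $Y$ for different signs are bijections which
agree outside $V$, so the region $Y(V)$ is the same for all of them. By a change
of variables in \rf{h}, the helicity in $V$ at time $t$ is
\beq
H_V(t)=H_{Y(V)}~.
\eeq
Enlarging $V$ adds only a term which does not depend on the signs, and for large
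$V$ the region $Y(V)$ contains the $M$ tetrahedra. Thus $H_V(t)$ obeys \rf{walsh}
with the same $c_j$, $j\ge1$. A boundary layer of width $R_t/2$ is negligible in a
large volume, and so
\beq
I_H(t)>0.29\,\kappa^4/R^3   \label{IHt}
\eeq
at all times, with the {\em initial} causal length $R$.

For the line average, round $R_t$ up so that $2R_t/\ell$ is an integer. Apply the
signs in the $M=(2R_t/\ell)^3$ small cubes which fill a cube of side $2R_t$. Let
$V$ and $Q$ be the concentric cubes of sides $3R_t$ and $4R_t$, and form \rf{cH}
from the fields at time $t$. Inside $V$ these fields depend only on the data in
$Q$, while outside $V$ the last integrand in \rf{cH} is independent of the signs.
Hence $\cH-H_V(t)$ is independent of the signs, and $\cH$ also obeys \rf{walsh}.

For independent random signs, Khintchine's inequality with the best constant
\cite{szarek} reads $E_s|\sum c_jp_j|\ge(\frac12\sum c_j^2)^{1/2}$. Adding $c_0$
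to the sum cannot lower the left side, since the sum is symmetrically
distributed. Therefore $\la|\cH|\ra\ge\sqrt{M/2}\ \pi^2\kappa^2/4$. We now use
\rf{proj} with $\Lambda=4R_t$ and $d=(4\sqrt3+1)R_t<8R_t$, and find for $L>8R_t$
\beq
\la\oB_t^2\ra\ \ge\ \frac{\pi^3\kappa^2}{128\,(\ell R_t)^{3/2}}\,
\frac{L-8R_t}{L^2}\ \ge\ 0.05\,\frac{\kappa^2}{(RR_t)^{3/2}}\,
\frac{L-8R_t}{L^2}~.   \label{maint}
\eeq
Thus {\em no causal motion of an ideal plasma can erase the line--averaged
field}. The guaranteed {\em rms} value decreases only like $R_t^{-3/4}$.

The remainder of this section consists of order--of--magnitude estimates. With
$\xi=1/T$ and $T=100$ GeV, Eq.~\rf{ex2} gives an {\em rms} field
$B_0\sqrt{\xi/L}$ with $B_0\simeq2.7\times10^{24}$ G, where \cite{enqvist} assumed
$10^{24}$ G. With the passive redshifting and the cosmological parameters used
there, this is about $10^{-18}$ G along 100 kpc today. By \rf{avs} the volume
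average is smaller by a further factor of order $(\xi/L)^2$, so this figure
should not be read as a dynamo seed.

A useful relic must rely on turbulent transfer to large scales. Hosking and
Schekochihin \cite{hs2} estimate that the blazar limit is met if
$I_H\gtrsim10^{-23}I_{\rm max}$. Here $I_{\rm max}\sim T^8r_H^5$ corresponds to a
field as energetic as the photons and coherent over the Hubble radius
$r_H\simeq7\times10^{15}/T$. Eq.~\rf{ex3} with $\xi=1/T$ gives only about
$10^{-77}I_{\rm max}$, and a {\em larger} $\xi$ gives even less.

Other statistics are unlikely to close this gap. Eq.~\rf{h} implies
$h^2\le\frac4{27}\kappa^4|\nabla n|^6$, and under (i) and (ii) the values of $h$
more than $R$ apart are independent. Hence, rigorously,
\beq
I_H\ \le\ \frac{4\pi}3R^3\la h^2\ra\ \le\
\frac{16\pi}{81}\,\kappa^4R^3\,\la|\nabla n|^6\ra~.
\eeq
For $R=2r_H$ and gradients of at most thermal size, $|\nabla n|\lesssim T$, this
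is below about $10^{-30}I_{\rm max}$. The relic of $10^{-13}$ G estimated in
\cite{vb} assumes a nearly maximal field on the Hubble scale, guided by
simulations which include the gauge fields. The term \rf{B} with thermal
gradients cannot supply such a field on its own.

\section{Discussion}

The claim that independent Higgs orientations must produce a magnetic field has
been given a quantitative form in Eqs.~\rf{IHlow} and \rf{main}. Its origin is
topological. Sixteen equally likely histories of one tetrahedron combine into a
map of odd degree, so their helicities cannot all be equal. Helicity in turn
cannot be present without a line--averaged field. The powers of $R$ are fixed by
dimensions, but I have not tried to optimize the constants. If $R$ is as large as
the horizon the guaranteed field is very weak.

The results concern the gradient term \rf{B}. The gauge fields also contribute to
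the electromagnetic field, and they may add to this term or cancel it
\cite{he,davidson}. The bounds say nothing about that sum. Likewise,
Eqs.~\rf{IHt} and \rf{maint} assume that the field \rf{B} is handed over to a
plasma of infinite conductivity. Reconnection is believed to conserve $I_H$
approximately \cite{hs1,zhou}, but I have not proved a bound at finite
resistivity. Since the argument needs only the changes in total helicity caused
by local sign reversals, it may be possible to extend it to that case.

\end{document}
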